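\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\def\bC{{\mathbb{C}}}
\def\bD{{\mathbb{D}}}
\def\bP{{\mathbb{P}}}
\def\cF{{\mathcal{F}}}

\title[Postcritically finite endomorphisms: tori and Fatou sets]{Postcritically finite endomorphisms: small tori and Fatou sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun and Zhao recently showed that the Fatou set of a postcritically finite endomorphism of $\bP^N$ is a union of superattracting basins. We give a short proof of their theorem, in all dimensions and with no additional hypothesis. The main observation is that, on a log resolution of the postcritical divisor, the forward images of an open set contain small real tori centered at limit points of orbits. The maximum principle on these tori takes the place of the theory of algebraic cores.
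\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Consider a holomorphic map $f:\bP^N\to\bP^N$ of algebraic degree $d\geq2$, where $N\geq1$. Write $\Crit(f)$ for the hypersurface along which $df$ is not invertible, and put
\[
P_f:=\bigcup_{n\geq1}f^n(\Crit(f)).
\]
The map $f$ is \emph{postcritically finite} (\emph{PCF}) when $P_f$ is an algebraic set. Power maps, Latt\`es maps and the maps obtained by Koch~\cite{Koch} from Teichm\"uller theory are of this kind.

A point belongs to the \emph{Fatou set} $\cF$ if the iterates of $f$ are normal near it, and a \emph{Fatou component} is a connected component of $\cF$. A point $p$ of period $a$, or its cycle, is \emph{attracting} if the eigenvalues of $d_p(f^a)$ have modulus less than one, and \emph{superattracting} if they are all zero. The \emph{basin} of such a cycle is the set of points whose orbits tend to the cycle. It is an open subset of $\cF$, and its component containing $p$ is the \emph{immediate basin} of $p$.

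Our purpose is to give a short proof of the following theorem, which is classical for $N=1$ (see \cite{Milnor}).

\begin{mainthm}[Sun--Zhao~\cite{SZ}]\label{mainthm:Fatou}
Suppose that $f$ is a PCF endomorphism of $\bP^N$ of degree $d\geq2$, and that $\Omega$ is a Fatou component of $f$. Then $\Omega$ lies in the basin of a superattracting cycle, and some iterate of $f$ maps $\Omega$ onto the immediate basin of a point of this cycle. In particular, $\Omega$ is preperiodic.
\end{mainthm}

For $N=2$ this is due to Rong~\cite{Rong}, who built on results of Forn\ae ss--Sibony~\cite{FS} and Ueda~\cite{Ueda}. Astorg~\cite{Astorg} treated all dimensions, assuming that the components of $P_f$ are weakly transverse and that $\bP^N\setminus P_f$ is Kobayashi hyperbolic.

To our knowledge, the only earlier proof of the general case is that of \cite{SZ}. It rests on a second theorem of that paper, which attaches to each periodic point a subvariety called its algebraic core. The core is obtained by algebraizing a formal invariant manifold. It is shown to be transversely superattracting, by formal dynamics over its function field and the theorem of Ein--Lazarsfeld--Smith on symbolic powers, and to be smooth at the periodic point. The center-stable manifold theorem then finishes the argument. Using the core, or the tools that construct it, Le~\cite{Le} has since proved that all nonzero multipliers of a PCF map have modulus greater than one.

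We neither use nor reprove the theorem on algebraic cores. Instead we prove the following three statements directly, and Theorem~\ref{mainthm:Fatou} follows from them in a few lines.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item (Proposition~\ref{prop:no-escape}) An orbit in $\cF$ which avoids $P_f$ accumulates only at points of $\cF$.
\item (Proposition~\ref{prop:attracting}) Attracting cycles are superattracting.
\item (Proposition~\ref{prop:compact}) The compact sets $K\subset\cF$ with $f(K)=K$ all lie in one finite set.
\end{enumerate}

Statement (i) is what makes the proof short, because it removes the need to understand orbits passing near saddle points. Both (i) and (ii) come from one observation. A circle close to the puncture of a punctured disk has small hyperbolic length. In the same way, a small torus around a point of a normal crossing divisor has small Kobayashi diameter in the complement of the divisor. By Ueda's normality theorem, the inverse branches of the iterates vary little along such a torus. Hence, if the orbit of $z$ avoids $P_f$ and accumulates at $p$, any neighborhood of $z$ has a forward image containing a whole torus around $p$. By the maximum principle, a bound which holds near $z$ is then inherited by $p$.

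Several ingredients come from earlier work. Fatou maps and the normality of lifts are Ueda's~\cite{Ueda}. The idea of passing to a log resolution and lifting polydisks through the points of an orbit is taken from \cite[Prop.~2.2.3]{SZ}; see also \cite[\S2]{Astorg}. Those polydisks are parallel to the strata of the divisor, whereas ours also wind around it. Short circles at a puncture are familiar from proofs of the big Picard theorem~\cite{Kwack}, and filling in loops by the maximum principle from Baker's work on wandering domains~\cite{Baker}. The proof of (iii) is a variant of Ueda's argument against rotation domains and of its extension in \cite[Lems.~2.3.1 and~2.4.1]{SZ}.

Section~\ref{sec:preparation} contains the background. Beyond basic complex analysis, we quote without proof only Hironaka's theorem and the removable singularity theorem for bounded plurisubharmonic functions. Section~\ref{sec:tori} constructs the tori and proves (i) and (ii). Section~\ref{sec:compact} proves (iii), and Section~\ref{sec:convergence} deduces Theorem~\ref{mainthm:Fatou}.

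\section{Preparation}\label{sec:preparation}

\subsection{Notation and conventions}

Throughout, $f$ is a PCF endomorphism of $\bP^N$ of degree $d\geq2$. It is finite, surjective and open, and $f^{-1}(\cF)=\cF$. Its iterates are PCF with the same postcritical set. Put $U_f:=\bP^N\setminus P_f$. The critical values of $f^n$ lie in $P_f$, so $f^n$ is a finite unramified covering over $U_f$. A \emph{lift through $f^n$} of a holomorphic map $\psi:Z\to\bP^N$ is a holomorphic map $\tau:Z\to\bP^N$ with $f^n\circ\tau=\psi$.

We call a point \emph{generic} if its forward orbit avoids $P_f$. Generic points are dense, by Baire's theorem. The set of limits of convergent subsequences of $(f^n(z))$ is denoted by $\omega(z)$. It is nonempty and compact, and $f(\omega(z))=\omega(z)$.

Distances in $\bP^N$ refer to the Fubini--Study metric, scaled so that $\diam\bP^N=1$. By Ascoli's theorem, a family of holomorphic maps into $\bP^N$ is normal if and only if it is equicontinuous at every point. In particular, normality is a local property.

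The open unit disk is denoted by $\bD$. A \emph{closed polydisk} centered at a point $x$ of an $N$-dimensional complex manifold is a compact set $\Delta=\{|u_1|\leq r_1,\dots,|u_N|\leq r_N\}$, where $r_i>0$ and the $u_i$ are holomorphic coordinates, defined near $\Delta$ and vanishing at $x$. Its \emph{torus} is $\partial_0\Delta:=\{|u_1|=r_1,\dots,|u_N|=r_N\}$.

\subsection{Fatou maps}

Let $Z$ be a complex manifold. A holomorphic map $\psi:Z\to\bP^N$ is a \emph{Fatou map} if the sequence $(f^n\circ\psi)$ is normal. A \emph{representative} of $\psi$ is a holomorphic map $\widehat\psi$ into $\bC^{N+1}\setminus\{0\}$ which projects to $\psi$.

Let $F:\bC^{N+1}\to\bC^{N+1}$ be a homogeneous polynomial map of degree $d$ inducing $f$. The function $\log\|F(v)\|-d\log\|v\|$ is bounded on $\bC^{N+1}\setminus\{0\}$. Hence $d^{-n}\log\|F^n\|$ converges uniformly there to a continuous function $G$, the Green function. The difference $G-\log\|\cdot\|$ is bounded, and
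\[
G\circ F=d\cdot G,\qquad G(tv)=G(v)+\log|t|\quad(t\in\bC^*).
\]
Thus $\Sigma:=\{G=0\}$ is a compact subset of $\bC^{N+1}\setminus\{0\}$, and $F(\Sigma)\subset\Sigma$.

The next lemma is due to Ueda~\cite[\S2]{Ueda}; the variant with a varying sequence $(\psi_j)$ is noted in \cite[Lem.~2.2.1]{SZ}. We include the proof.

\begin{lem}[Ueda]\label{lem:ueda}
Let $Z$ be a complex manifold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item Let $\psi_j:Z\to\bP^N$ be a normal sequence of holomorphic maps, and let $\tau_j$ be a lift of $\psi_j$ through $f^{n_j}$. Then $(\tau_j)$ is normal. If $n_j\to\infty$, all its limits are Fatou maps.
\item A holomorphic map $\psi:Z\to\bP^N$ is a Fatou map if and only if it locally has representatives with values in $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\widehat\psi$ takes values in $\Sigma$, so does every $F^n\circ\widehat\psi$. Montel's theorem then gives the ``if'' part of (b).

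For (a), we may work near one point and assume that $(\psi_j)$ converges. On a small ball, and for large $j$, the maps $\psi_j$ have representatives $\widehat\psi_j$ with values in a fixed compact subset of $\bC^{N+1}\setminus\{0\}$. Holomorphic line bundles on a ball are trivial, so $\tau_j$ also has a representative $\widehat\tau_j$ there. We have $F^{n_j}\circ\widehat\tau_j=h_j\widehat\psi_j$ for a holomorphic function $h_j$ without zeros. Dividing $\widehat\tau_j$ by a $d^{n_j}$-th root of $h_j$, we arrange that $h_j=1$. Then
\[
G\circ\widehat\tau_j=d^{-n_j}\,G\circ\widehat\psi_j.
\]
So the $\widehat\tau_j$ take values in a fixed compact subset of $\bC^{N+1}\setminus\{0\}$, and $(\tau_j)$ is normal by Montel's theorem. If $n_j\to\infty$, the limits of $(\widehat\tau_j)$ take values in $\Sigma$. Every limit of $(\tau_j)$ then has local representatives in $\Sigma$, and is a Fatou map.

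For the ``only if'' part of (b), apply this argument to $\tau_j=\psi$, $\psi_j=f^j\circ\psi$ and $n_j=j$.
\end{proof}

\begin{lem}\label{lem:liouville}
Let $T$ be the complement of a proper analytic subset in a compact connected complex manifold $\overline T$. Every Fatou map $\psi:T\to\bP^N$ is constant.
\end{lem}

\begin{proof}
Let $\ell$ be a linear form on $\bC^{N+1}$. Two local representatives $\widehat\psi$ with values in $\Sigma$ differ by a factor of modulus one. Hence $|\ell\circ\widehat\psi|$ is a well-defined bounded plurisubharmonic function on $T$. A bounded plurisubharmonic function extends plurisubharmonically across a proper analytic subset \cite[Thm.~2.9.22]{Klimek}. By the maximum principle on $\overline T$, the function $|\ell\circ\widehat\psi|$ is constant. So every hyperplane which meets $\psi(T)$ contains it, and $\psi(T)$ is a point.
\end{proof}

\subsection{A log resolution}\label{subsec:resolution}

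By Hironaka's theorem (\cite{Hironaka}; see also \cite[Thm.~1.0.1]{Wlodarczyk}), there is a finite composition $\pi:Y\to\bP^N$ of blow-ups along smooth centers such that $D:=\pi^{-1}(P_f)$ is a divisor with simple normal crossings. We fix $\pi$, and denote the irreducible components of $D$ by $D_i$.

Let $I$ be a set of indices, and let $\overline T$ be a connected component of the compact manifold $\bigcap_{i\in I}D_i$, which is $Y$ when $I=\emptyset$. We call the connected manifold $T:=\overline T\setminus\bigcup_{i\notin I}D_i$ a \emph{stratum}. The strata form a finite partition of $Y$, and Lemma~\ref{lem:liouville} applies to each of them.

Every point $y$ of a stratum $T$ is the center of an \emph{adapted chart}. By this we mean a neighborhood $V$, identified with $\bD^N$ by coordinates $u_1,\dots,u_N$ vanishing at $y$, such that $\pi(V)$ is a bounded subset of an affine chart of $\bP^N$ and, for some $0\leq k\leq N$,
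\[
V\setminus D=(\bD\setminus\{0\})^k\times\bD^{N-k},\qquad V\cap T=\{0\}^k\times\bD^{N-k}.
\]
By Montel's theorem, $(\pi\circ e_j)$ is normal for any sequence of holomorphic maps $e_j:Z\to V$.

\section{Small tori and the maximum principle}\label{sec:tori}

\subsection{Tori in forward images}

The following lemma is the key step.

\begin{lem}\label{lem:tori}
Let $z$ be a generic point and let $p\in\omega(z)$. Let $B$ be a neighborhood of $z$ and $O$ a neighborhood of $p$. There are an integer $n\geq0$ and a closed polydisk $\Delta\subset Y$, centered at a point of $\pi^{-1}(p)$, such that
\[
\pi(\Delta)\subset O\qquad\text{and}\qquad\pi(\partial_0\Delta)\subset f^n(B).
\]
\end{lem}

\begin{proof}
Choose $n_j\to\infty$ with $f^{n_j}(z)\to p$, and $y_j\in Y$ with $\pi(y_j)=f^{n_j}(z)$. As $z$ is generic, $y_j\notin D$. After extraction, $y_j$ converges to a point $y\in\pi^{-1}(p)$. Take an adapted chart $V$ centered at $y$, and let $a_{j,1},\dots,a_{j,N}$ be the coordinates of $y_j$. They tend to zero, and we may assume that they all have modulus less than $1/2$. For $i\leq k$ they are nonzero.

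Define holomorphic maps $e_j:\bD^N\to V\setminus D$ by
\begin{equation}\label{eq:winding}
u_i(e_j(s)):=
\begin{cases}
a_{j,i}\exp\bigl(s_i\log|a_{j,i}|\bigr),&i\leq k,\\
a_{j,i}+s_i/2,&i>k.
\end{cases}
\end{equation}
The values do lie in $V\setminus D$, since for $i\leq k$ the $i$-th coordinate has modulus $|a_{j,i}|^{1+\re s_i}\in(0,1)$. Also $e_j(0)=y_j$.

The map $\pi\circ e_j$ takes values in $U_f$, and $\bD^N$ is simply connected. So $\pi\circ e_j$ has a lift $\tau_j$ through $f^{n_j}$ with $\tau_j(0)=z$. By Lemma~\ref{lem:ueda}, the sequence $(\tau_j)$ is equicontinuous at $0$. Hence there is $\eta\in(0,1)$ such that all the $\tau_j$ map $Q:=\{s\mid\max_i|s_i|\leq\eta\}$ into $B$. This gives
\begin{equation}\label{eq:image}
\pi(e_j(Q))\subset f^{n_j}(B)\qquad\text{for every }j.
\end{equation}
Decreasing $\eta$, we may also assume that $\pi$ maps $\{\max_i|u_i|\leq\eta\}$ into $O$.

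Now fix $j$ so large that $|a_{j,i}|\leq\eta/4$ for all $i$, and $\eta\,\bigl|\log|a_{j,i}|\bigr|\geq4$ for $i\leq k$. Put $r_i:=|a_{j,i}|$ for $i\leq k$ and $r_i:=\eta/4$ for $i>k$. We claim that, as $s_i$ ranges over $\{|s_i|\leq\eta\}$, the $i$-th coordinate in \eqref{eq:winding} takes every value of modulus $r_i$. For $i\leq k$, let $s_i$ run through the imaginary diameter of this disk: the modulus stays equal to $r_i$, and the argument sweeps out an interval of length at least $8$, which is more than a full turn. For $i>k$, the values fill the closed disk of radius $\eta/2$ about $a_{j,i}$, which contains the circle of radius $\eta/4$ about $0$.

The variables $s_i$ are independent, so $e_j(Q)$ contains the torus of $\Delta:=\{|u_i|\leq r_i\text{ for all }i\}$. By \eqref{eq:image}, the lemma holds with $n=n_j$.
\end{proof}

\begin{rem}
The model case is $f(x)=x^2$ with $0<|z|<1$ and $p=0$. All the lifts are then equal to $s\mapsto z|z|^s$, and the lemma reflects the fact that a short circular arc through $z$ is eventually mapped onto a full circle.
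\end{rem}

\subsection{Filling in a torus}

For $c\in\bP^N$, the set $A_c:=\{x\mid\dist(x,c)<1\}$ is the complement of the hyperplane orthogonal to $c$. It is a copy of $\bC^N$ with origin $c$, in which the distance to $c$ is a strictly increasing function of the Euclidean norm. Using the uniform continuity of $f$, we fix $\delta\in(0,1/2)$ such that
\begin{equation}\label{eq:delta}
\dist(x,x')\leq\delta\quad\Longrightarrow\quad\dist(f(x),f(x'))<1.
\end{equation}

\begin{lem}\label{lem:filling}
Let $\psi$ be a holomorphic map from a neighborhood of a closed polydisk $\Delta$ to $\bP^N$. Suppose that
\[
\diam\psi(\Delta)\leq\delta\qquad\text{and}\qquad\diam f^m(\psi(\partial_0\Delta))\leq\delta\quad\text{for all }m\geq0.
\]
Then $\psi$ is a Fatou map on the interior of $\Delta$.
\end{lem}

\begin{proof}
Pick $w\in\partial_0\Delta$ and put $c_m:=f^m(\psi(w))$. We show by induction that $f^m(\psi(\Delta))$ lies within distance $\delta$ of $c_m$. For $m=0$ this is assumed. If it holds for $m$, then by \eqref{eq:delta} the map $f^{m+1}\circ\psi$ sends $\Delta$ into $A_{c_{m+1}}\simeq\bC^N$. By the maximum principle in each variable, its Euclidean norm attains its maximum over $\Delta$ on $\partial_0\Delta$. The same is then true of its distance to $c_{m+1}$, which is at most $\delta$ on $\partial_0\Delta$. This completes the induction.

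Any sequence of indices has a subsequence along which $c_m$ converges to some point $c$. Along it, the sets $f^m(\psi(\Delta))$ eventually lie within distance $2\delta<1$ of $c$, hence in a bounded subset of $A_c$. Montel's theorem gives normality.
\end{proof}

Since $\pi$ need not be open, the next statement requires a proof. It is another application of Lemma~\ref{lem:filling}, because a blow-up maps tori onto tori.

\begin{lem}\label{lem:descent}
If $\pi$ is a Fatou map near a point $y\in Y$, then $\pi(y)\in\cF$.
\end{lem}

\begin{proof}
Let $b:X'\to X$ be the blow-up of an $N$-dimensional complex manifold along a smooth center, and let $\psi:X\to\bP^N$ be holomorphic. We show that if $\psi\circ b$ is a Fatou map near a point $x'$, then $\psi$ is a Fatou map near $b(x')$. Applying this to the blow-ups composing $\pi$, from the last to the first, shows that the identity of $\bP^N$ is a Fatou map near $\pi(y)$, as required.

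If $x'$ is not on the exceptional divisor, then $b$ is biholomorphic near $x'$ and there is nothing to prove. Otherwise, choose coordinates $u_i$ vanishing at $b(x')$ in which the center is $\{u_1=\dots=u_l=0\}$ and $x'$ is the normal direction $\partial/\partial u_1$. In the standard coordinates $v_i$ vanishing at $x'$,
\[
b(v)=(v_1,\,v_1v_2,\dots,v_1v_l,\,v_{l+1},\dots,v_N).
\]
Thus $b$ maps the torus $\{|v_1|=\dots=|v_N|=\varepsilon\}$ onto the torus of the closed polydisk $\Delta_\varepsilon$ with radii $r_i=\varepsilon^2$ for $2\leq i\leq l$ and $r_i=\varepsilon$ otherwise. The maps $f^m\circ\psi\circ b$ are equicontinuous at $x'$, and $\psi$ is continuous. So $\psi$ and $\Delta_\varepsilon$ satisfy the hypotheses of Lemma~\ref{lem:filling} when $\varepsilon$ is small.
\end{proof}

\begin{prop}\label{prop:no-escape}
If $z\in\cF$ is generic, then $\omega(z)\subset\cF$.
\end{prop}

\begin{proof}
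Let $p\in\omega(z)$, and let $O$ be a neighborhood of $p$ of diameter at most $\delta$. By equicontinuity, $z$ has a neighborhood $B$ with $\diam f^m(B)\leq\delta$ for all $m\geq0$. Take $n$ and $\Delta$ from Lemma~\ref{lem:tori}. Then $\pi(\Delta)\subset O$, and $f^m(\pi(\partial_0\Delta))\subset f^{m+n}(B)$ for all $m\geq0$. By Lemma~\ref{lem:filling}, $\pi$ is a Fatou map near the center of $\Delta$, which lies over $p$. By Lemma~\ref{lem:descent}, $p\in\cF$.
\end{proof}

\subsection{Attracting cycles}

We now apply the mean value property, on the same tori, to a K\oe nigs function.

\begin{prop}\label{prop:attracting}
Every attracting periodic point $p$ of $f$ is superattracting.
\end{prop}

\begin{proof}
Replacing $f$ by an iterate, we may assume that $f(p)=p$. We work in coordinates centered at $p$. Let $\lambda$ be an eigenvalue of $d_pf$ of largest modulus, and suppose that $\lambda\neq0$. Choose a nonzero linear form $\ell$ with $\ell\circ d_pf=\lambda\ell$, and $\theta\in(0,1)$ with $\theta^2<|\lambda|<\theta$. There is a norm for which $\|d_pf\|<\theta$. On a small open ball $O$ about $p$ for this norm, we have
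\[
\|f(x)\|\leq\theta\|x\|,\qquad|\ell(f(x))-\lambda\ell(x)|\leq C\|x\|^2
\]
for some constant $C$. The functions $\phi_m:=\lambda^{-m}\,\ell\circ f^m$ on $O$ therefore satisfy
\[
|\phi_{m+1}(x)-\phi_m(x)|\leq\frac{C}{|\lambda|}\Bigl(\frac{\theta^2}{|\lambda|}\Bigr)^m\|x\|^2.
\]
They converge uniformly to a holomorphic function $\phi$ on $O$, with $\phi\circ f=\lambda\phi$, $\phi(p)=0$ and $d_p\phi=\ell$.

The open set $B:=\{x\in O\mid\re\phi(x)>0\}$ is nonempty, so it contains a generic point $z$. We have $\omega(z)=\{p\}$. Take $n$ and $\Delta$ from Lemma~\ref{lem:tori}. The function $\lambda^{-n}\,\phi\circ\pi$ is holomorphic near $\Delta$. Its real part is positive on $\partial_0\Delta$, because $\pi(\partial_0\Delta)\subset f^n(B)$ and $\phi\circ f^n=\lambda^n\phi$. But its mean over $\partial_0\Delta$ equals its value at the center, which is $\lambda^{-n}\phi(p)=0$. This contradiction shows that $\lambda=0$.
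\end{proof}

\section{Invariant compact subsets of the Fatou set}\label{sec:compact}

It remains to rule out rotation inside the Fatou set. This section is independent of Section~\ref{sec:tori}.

\subsection{Lifts along a stratum}

Let $T$ be a stratum. Denote by $\sigma:\widetilde T\to\bP^N$ the composition of the universal covering $\widetilde T\to T$ with $\pi$. Although the image of $\sigma$ may lie in $P_f$, it can be lifted as if $f^n$ were unramified.

\begin{lem}\label{lem:lifts}
Let $n\geq1$, $\zeta\in\widetilde T$ and $x\in f^{-n}(\sigma(\zeta))$. Then $\sigma$ has a lift $\tau$ through $f^n$ with $\tau(\zeta)=x$.
\end{lem}

\begin{proof}
Let $V=\bD^k\times\bD^{N-k}$ be an adapted chart centered at a point of $T$. Choose points $a_j\in(\bD\setminus\{0\})^k$ tending to $0$. The map $t\mapsto\pi(a_j,t)$ sends $\bD^{N-k}$ into $U_f$. It therefore has lifts $\beta_{j,1},\dots,\beta_{j,M}$ through $f^n$ whose values at each $t$ make up the fiber $f^{-n}(\pi(a_j,t))$. Here $M$ is the topological degree of $f^n$. By Lemma~\ref{lem:ueda}, after extraction, $\beta_{j,i}$ converges for each $i$ to a lift $\beta_i$ of $t\mapsto\pi(0,t)$, that is, of $\pi|_{V\cap T}$. Since $f^n$ is open, every point of $f^{-n}(\pi(0,t))$ is a limit of points of $f^{-n}(\pi(a_j,t))$. Hence
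\begin{equation}\label{eq:fiber}
f^{-n}(\pi(0,t))=\{\beta_1(t),\dots,\beta_M(t)\}\qquad\text{for all }t\in\bD^{N-k}.
\end{equation}

Let $\beta$ be any lift of $\pi|_T$ through $f^n$ on a connected open set $W\subset V\cap T$. By \eqref{eq:fiber}, the finitely many analytic sets $\{\beta=\beta_i\}$ cover $W$, so one of them equals $W$. Thus every germ of a lift, at any point of $V\cap T$, extends to all of $V\cap T$.

The sets $V\cap T$ cover $T$, so germs of lifts can be continued analytically along every path in $T$. By \eqref{eq:fiber}, there is a germ of a lift of $\sigma$ at $\zeta$ with value $x$. By the monodromy theorem, it extends to $\widetilde T$.
\end{proof}

\subsection{Finiteness}

Let $E\subset\bP^N$ be the union of the sets $\pi(T)$, taken over the strata $T$ on which $\pi$ is constant. This is a finite set.

\begin{prop}\label{prop:compact}
If $K\subset\cF$ is compact and $f(K)=K$, then $K\subset E$.
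\end{prop}

\begin{proof}
Let $p\in K$. Choose a stratum $T$ meeting $\pi^{-1}(p)$, and $\zeta\in\widetilde T$ with $\sigma(\zeta)=p$. For every $n\geq1$, the point $p$ has a preimage under $f^n$ in $K$. By Lemma~\ref{lem:lifts}, $\sigma$ has a lift $\tau_n$ through $f^n$ with $\tau_n(\zeta)\in K$. By Lemma~\ref{lem:ueda}, a subsequence $(\tau_{n_j})$ converges to a Fatou map $\tau:\widetilde T\to\bP^N$. After a further extraction, $f^{n_j}\circ\tau$ converges on $\widetilde T$ to a holomorphic map $\sigma'$.

The open set $\tau^{-1}(\cF)$ contains $\zeta$, because $\tau(\zeta)\in K$. For $w$ in this set, the iterates of $f$ are equicontinuous at $\tau(w)$, and $\tau_{n_j}(w)\to\tau(w)$. Hence
\[
\dist\bigl(f^{n_j}(\tau(w)),\sigma(w)\bigr)=\dist\bigl(f^{n_j}(\tau(w)),f^{n_j}(\tau_{n_j}(w))\bigr)\longrightarrow0.
\]
So $\sigma'=\sigma$ on a nonempty open set, and therefore on $\widetilde T$.

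It follows that every $f^m\circ\sigma=\lim_jf^{m+n_j}\circ\tau$ lies in the closure of the normal family $(f^n\circ\tau)$. Thus $\sigma$ is a Fatou map. Since this property is local, $\pi|_T$ is a Fatou map too. By Lemma~\ref{lem:liouville} it is constant, so $p\in E$.
\end{proof}

\section{Fatou components and superattracting basins}\label{sec:convergence}

\begin{proof}[Proof of Theorem~\ref{mainthm:Fatou}]
First let $H$ be the limit, on some Fatou component, of a sequence $f^{n_j}$ with $n_j\to\infty$. For every generic point $z$ of this component, Propositions~\ref{prop:no-escape} and~\ref{prop:compact} give
\[
H(z)\in\omega(z)\subset\cF\cap E.
\]
Generic points are dense and $E$ is finite, so every such $H$ is constant.

Now fix a generic point $z\in\Omega$ and a point $p\in\omega(z)$. The map $f$ permutes the finite set $\omega(z)$, so $p$ is periodic, say of period $a$. Moreover, $p$ lies in a Fatou component $\Omega_p$. A subsequence of $(f^{an})$ converges on $\Omega_p$ to a constant, which must be $p$. The corresponding powers of $d_p(f^a)$ tend to zero, so $p$ is attracting. By Proposition~\ref{prop:attracting}, it is superattracting.

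Let $\mathcal B$ be the basin of the cycle of $p$. Since $p\in\omega(z)$, the constant $p$ is a limit of iterates on $\Omega$, as it is on $\Omega_p$. The orbit of any point of $\Omega\cup\Omega_p$ thus enters the open set $\mathcal B$, and so $\Omega\cup\Omega_p\subset\mathcal B$. As $\mathcal B\subset\cF$, the component $\Omega_p$ is the immediate basin of $p$.

Finally, choose $n$ with $f^n(z)\in\Omega_p$. Since $f^{-n}(\cF)=\cF$, the set $\Omega$ is a connected component of $f^{-n}(\Omega_p)$. The map $f^n:\Omega\to\Omega_p$ is then proper and open, hence onto. In the same way $f^a(\Omega_p)=\Omega_p$, so $\Omega$ is preperiodic.
\end{proof}

\end{document}
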